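\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\boldsymbol{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ii}{\operatorname{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

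\title[Mirror symmetric Laurent polynomials and Toeplitz eigenvalues]
{Mirror symmetric Laurent polynomials and\\ the eigenvalues of two-level Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalues of the two-level Toeplitz band matrices of a complex Laurent polynomial are studied on growing squares and rectangles, with no noise added to the matrices. The symbol is invariant under the inversion of each variable, and is therefore a polynomial map from the square $[-1,1]^2$ to the complex plane. For every stencil and almost every symbol, the limiting density of eigenvalues is shown to be the canonical one wherever this map takes each value at most once. For injective maps this determines the whole limiting distribution, which fills a two-dimensional region, and the absence of the non-Hermitian skin effect follows. Near the five-point symbol there are no exceptional symbols. Values with any number of preimages are treated when the bandwidth is large enough.

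The Toeplitz determinant is divided by the determinant of the symbol evaluated at two commuting Jacobi matrices. This quotient is holomorphic and of small growth on the set of symbols with prescribed real zeros. A rescaling connects the given symbol, inside this set, with one for which the quotient can be estimated, and plurisubharmonicity carries the lower bound back.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the eigenvalues of the Toeplitz matrix $(L_{\alpha-\beta})$ of a complex Laurent polynomial $L(z_1,z_2)$, where $\alpha$ and $\beta$ run over a large square or rectangle of $\Z^2$. In one variable the limiting distribution has been known since the 1960s. In two variables its determination is an open problem, even when $L$ is invariant under the inversion of each variable. Such a mirror symmetric symbol is a polynomial $g$ in the cosines of two angles, and the expected limit is the \emph{canonical distribution}, the image under $L$ of the Haar measure of the unit torus.

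We prove three results on this problem. For every stencil and almost every symbol, the limit is canonical in the region where $g$ takes each value at most once, and hence everywhere if $g$ is injective (Theorem \ref{teo:simple}). Regions covered any number of times are treated for almost every symbol near a given one, provided that the stencil is large enough (Theorem \ref{teo:multiple}). Finally, the limit is canonical for all symbols close to $\cos\theta_1+\ii\cos\theta_2$ (Theorem \ref{teo:five}). In all three the matrices are exactly Toeplitz, the bandwidth is fixed as the size grows, and squares are allowed.

We do not solve the problem in full. Nothing is proved for symbols without the mirror symmetries. The first two theorems leave out a null set of symbols, and the second does not apply to a stencil prescribed in advance.

We begin by describing what was known.

\subsection{Historical background}

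\subsubsection{Toeplitz band matrices in one variable}
For real symbols the canonical distribution is Szeg\H{o}'s theorem \cite{GS}. For a complex Laurent polynomial, Schmidt and Spitzer \cite{SS} found the limiting set of the eigenvalues and Hirschman \cite{Hirschman} found their limiting distribution; see also \cite{BG}. The limit is usually not canonical, but it is for even symbols. The shift and the cyclic shift, which differ in one entry, show that closeness in rank to a normal matrix does not locate the eigenvalues. Adding random noise to the matrix restores the canonical distribution \cite{BPZ,SV}.

\subsubsection{Several variables}
Szeg\H{o}'s theorem extends to Hermitian multilevel matrices \cite{Tyr}. Tilli \cite{Tilli} obtained the canonical distribution for complex symbols whose range has empty interior and connected complement, and the multilevel block case is in \cite{DNS}. The range of a complex Laurent polynomial in two variables has, in general, interior points, so that these results do not apply. Some symbols can be handled by separation of variables. For instance, a mirror symmetric symbol of range one in both directions is diagonalized by the discrete sine transform \cite{BC}. For a general mirror symmetric symbol of range two there is no such reduction, and we know of no earlier theorem giving its limiting distribution on squares.

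\subsubsection{Non-Hermitian lattices}
In physics these matrices are lattice Hamiltonians with open boundary conditions, and the accumulation of their eigenvectors at the boundary is called the skin effect. Zhang, Yang and Fang \cite{ZYF} argued that in two dimensions the effect is present for almost all shapes when the range of the symbol has positive area, but that it disappears when the boundary follows mirror lines of the symbol. Wang, Song and Wang \cite{WSW} proposed a formula for the limiting distribution, for generic shapes, in terms of the Ronkin function. These works rest on physical arguments and numerical evidence. Our theorems prove the prediction about mirror lines for the classes of symbols described above.

\subsubsection{Plurisubharmonic methods}
Christiansen \cite{Christiansen} used plurisubharmonic functions to pass from one computable potential to generic ones in the counting of scattering resonances; see also Dinh and Vu \cite{DV}. We borrow this idea. It cannot be applied on the space of all symbols, because there the expected growth rate of the determinant is not pluriharmonic. The point of the present paper is that it can be applied after fixing the real zeros of the symbol, and that the resulting sets of symbols contain computable ones.

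\subsection{Layout of the paper}
In \S\ref{sec:toeplitz} the Toeplitz matrix is compared with a polynomial in two Jacobi matrices, and the problem is reduced to an estimate for the quotient of their determinants. In \S\ref{sec:leaves} we study this quotient on the sets of symbols with prescribed zeros. The theorems on the eigenvalues, and the consequence for the skin effect, are in \S\ref{sec:eigen}. Three longer proofs are collected in Appendix \ref{app}.

\section{Toeplitz matrices and Jacobi matrices}\label{sec:toeplitz}

\subsection{Mirror symmetric symbols}

A Laurent polynomial $L=\sum L_\alpha z_1^{\alpha_1}z_2^{\alpha_2}$ is mirror symmetric if $L(z_1^{-1},z_2)=L(z_1,z_2^{-1})=L(z_1,z_2)$. Equivalently, for some $g\in\C[x,y]$,
\begin{align*}
L&=g(x,y), & x&=\tfrac12(z_1+z_1^{-1}), & y&=\tfrac12(z_2+z_2^{-1}).
\end{align*}
The unit torus is mapped onto $Q:=[-1,1]^2$. We regard $g$ as a map $Q\to\C$, and zeros and preimages are always taken in $Q$. We write $\|g\|:=\max_Q|g|$.

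\begin{definition}
A \emph{stencil} is a finite set $S\subset\Z_{\ge0}^2$ that contains $(1,0)$ and $(0,1)$, and contains $(a',b')$ whenever $(a,b)\in S$, $0\le a'\le a$ and $0\le b'\le b$. We put
\begin{align*}
\cP&:=\operatorname{span}_\C\{x^ay^b:(a,b)\in S\}, & D&:=\max_{(a,b)\in S}(a+b).
\end{align*}
\end{definition}

Thus $\cP$ consists of the mirror symmetric Laurent polynomials with exponents $(\pm a,\pm b)$, $(a,b)\in S$. The words \emph{almost every} refer to the Lebesgue measure of the space in question.

\begin{definition}
For $\N=(N_1,N_2)$ we put $n:=\min(N_1,N_2)$, $M:=N_1N_2$ and
\begin{align*}
T_{\N}(g):=(L_{\alpha-\beta})_{\alpha,\beta\in\{1,\dots,N_1\}\times\{1,\dots,N_2\}}.
\end{align*}
The probability measure $\mu_{\N}$ gives mass $1/M$ to each eigenvalue of $T_{\N}(g)$, counted with algebraic multiplicity. The \emph{canonical distribution} $\nu_g$ is the image of the normalized Lebesgue measure of $[0,\pi]^2$ under $g(\cos\theta_1,\cos\theta_2)$.
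\end{definition}

Limits are taken as $n\to\infty$ with $\N$ in the set
\begin{align*}
\cR:=\{\N:\log\max(N_1,N_2)\le n^{1/3}\},
\end{align*}
which contains all large squares. For an open set $\Omega\subset\C$, we say that $\mu_{\N}\to\nu_g$ \emph{in $\Omega$} if the integrals of every continuous function with compact support in $\Omega$ converge. Since $\|T_{\N}(g)\|\le\|g\|$, convergence in $\C$ is weak convergence.

\subsection{Comparison with the Jacobi matrices}

Let $J_k$ be the $k\times k$ matrix with $1/2$ on the two diagonals next to the main one and zeros elsewhere. Its spectrum is $X_k:=\{\cos(\pi i/(k+1)):1\le i\le k\}$.

\begin{definition}
We set $X_{\N}:=X_{N_1}\times X_{N_2}$ and
\begin{align*}
\tau_{\N}(g)&:=g(J_{N_1}\otimes\I,\I\otimes J_{N_2}), &
\Delta_{\N}(g)&:=\frac{\det T_{\N}(g)}{\det\tau_{\N}(g)}.
\end{align*}
For a polynomial $A(x)$, we denote by $T_k(A)$ its $k\times k$ one-level Toeplitz matrix and put $\Delta_k(A):=\det T_k(A)/\det A(J_k)$. The \emph{frame} is the set of sites $\alpha$ with $\alpha_i\le D$ or $\alpha_i>N_i-D$ for some $i$.
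\end{definition}

The matrix $\tau_{\N}(g)$ is normal, with eigenvalues $g(q)$, $q\in X_{\N}$. It belongs to the two-level version of the algebra studied in \cite{BC}.

\begin{pro}\label{pro:compare}
Let $g\in\cP$.
\begin{enumerate}
\item The matrix $T_{\N}(g)-\tau_{\N}(g)$ vanishes outside the rows and columns of the frame. Its rank is at most $4DM/n$, and it is zero if $g$ is affine.
\item If $g$ has no zero in $X_{\N}$, then
\begin{align}\label{eq:upper}
\log|\Delta_{\N}(g)|\le\frac{4DM}{n}\log\frac{\|g\|}{\min_{X_{\N}}|g|}.
\end{align}
\item If $\deg A\le m$ and $A$ has no zero in $X_k$, then
\begin{align*}
\log|\Delta_k(A)|\le2m\log\frac{\max_{[-1,1]}|A|}{\min_{X_k}|A|},
\end{align*}
and $\Delta_k(A)=1$ if $A$ is affine.
\end{enumerate}
\end{pro}

\begin{proof}
The entry $(\alpha,\beta)$ of $T_{\N}(x^ay^b)$ is $2^{-a-b}$ times the number of walks from $\alpha$ to $\beta$ made of $a$ horizontal unit steps followed by $b$ vertical ones. For $\tau_{\N}(x^ay^b)$ one counts only the walks that stay in the rectangle. The counts agree if one end of the walk is outside the frame, or if $a+b\le1$. The frame has at most $2D(N_1+N_2)\le4DM/n$ sites, and (1) follows.

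Hence at most $4DM/n$ eigenvalues of $\tau_{\N}(g)^{-1}T_{\N}(g)$ differ from $1$. Their moduli are at most $\|g\|/\min_{X_{\N}}|g|$, which is at least $1$. This gives (2), and (3) is proved in the same way.
\end{proof}

\subsection{Logarithmic potentials}

For a compactly supported measure $\mu$ we write $U^\mu(\lambda):=\int\log|\lambda-\zeta|\dd\mu(\zeta)$.

\begin{definition}
A polynomial $g$ is \emph{tame} if $\Delta_{\N}(g)$ is defined and $\big|\log|\Delta_{\N}(g)|\big|\le Mn^{-1/2}$ for all but finitely many $\N\in\cR$.
\end{definition}

The tame polynomials form a Borel subset of $\cP$.

\begin{pro}\label{pro:potential}
Let $g\in\cP$.
\begin{enumerate}
\item If $\mu_{\N}\to\mu$ weakly along a subsequence, then along it $M^{-1}\log|\Delta_{\N}(g-\lambda)|\to U^\mu(\lambda)-U^{\nu_g}(\lambda)$ in $L^1_{\rm loc}(\C)$.
\item If $g-\lambda$ is tame for almost every $\lambda$ in an open set $\Omega$, then $\mu_{\N}\to\nu_g$ in $\Omega$.
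\end{enumerate}
\end{pro}

\begin{proof}
Let $\nu_{\N}$ be the normalized counting measure of the eigenvalues of $\tau_{\N}(g)$. Its integrals are Riemann sums, so $\nu_{\N}\to\nu_g$. We have $M^{-1}\log|\Delta_{\N}(g-\lambda)|=U^{\mu_{\N}}(\lambda)-U^{\nu_{\N}}(\lambda)$. All the measures are supported in one disk, and $\zeta\mapsto\log|\cdot-\zeta|$ is continuous with values in $L^1_{\rm loc}$. This proves (1).

Under the hypothesis of (2), every limit point $\mu$ satisfies $U^\mu=U^{\nu_g}$ almost everywhere in $\Omega$. Taking Laplacians we get $\mu=\nu_g$ in $\Omega$.
\end{proof}

\section{Symbols with prescribed zeros}\label{sec:leaves}

\subsection{Leaves}

\begin{definition}
A zero $p$ of $g$ is \emph{simple} if it lies in the interior of $Q$ and the real differential $\mathrm{d}g(p):\R^2\to\C$ is invertible. For a finite subset $Z$ of the interior of $Q$, we let $\cP_Z$ be the complex linear space of the elements of $\cP$ that vanish on $Z$. The \emph{leaf} $\cL(Z)$ is the set of $g\in\cP_Z$ whose zeros are exactly the points of $Z$, all of them simple.
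\end{definition}

We use the convention $\dist(q,\emptyset)=1$.

\begin{pro}\label{pro:leaf}
A polynomial $g\in\cP_Z$ belongs to $\cL(Z)$ if and only if, for some $c>0$,
\begin{align}\label{eq:cone}
|g(q)|&\ge c\dist(q,Z), & q&\in Q.
\end{align}
The leaf is open in $\cP_Z$, and $c$ can be chosen uniformly on its compact subsets.
\end{pro}

\begin{proof}
The equivalence follows from Taylor's formula near $Z$ and from compactness away from $Z$. Since $Q$ is convex, every $h\in\cP_Z$ satisfies $|h(q)|\le C\|h\|\dist(q,Z)$, with $C$ depending only on the stencil. Hence \eqref{eq:cone} persists, with $c/2$, in a neighbourhood of $g$ in $\cP_Z$.
\end{proof}

\begin{definition}
The set $Z$ is \emph{nonresonant} if, for all large $k$, both coordinates of each of its points are at distance at least $k^{-3}$ from $X_k$.
\end{definition}

By the Borel--Cantelli lemma, almost every configuration of $j$ points is nonresonant. For such a set, using the direction in which $N_i=n$, we obtain
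\begin{align}\label{eq:nonres}
\dist(q,Z)&\ge n^{-3}, & q&\in X_{\N},
\end{align}
for all $n\ge n_0(Z)$. From now on we write $\varepsilon_{\N}:=(M/n)\log n$.

\begin{pro}\label{pro:holomorphic}
Let $Z$ be nonresonant. For all large $n$, the function $\Delta_{\N}$ is holomorphic on $\cL(Z)$. For each compact $K\subset\cL(Z)$ there is a constant $C_K$ such that $\log|\Delta_{\N}|\le C_K\varepsilon_{\N}$ on $K$.
\end{pro}

\begin{proof}
By \eqref{eq:nonres} the denominator of $\Delta_{\N}$ does not vanish on the leaf. The bound follows from \eqref{eq:upper}, \eqref{eq:cone} and \eqref{eq:nonres}.
\end{proof}

\subsection{Propagation of lower bounds}

We need the following standard consequence of an estimate of H\"ormander.

\begin{lemma}\label{lem:psh}
Let $\mathcal F$ be a family of plurisubharmonic functions on a connected open set $\cU\subset\C^k$, uniformly bounded above on each compact subset. Suppose that $\inf_{u\in\mathcal F}\max_{K_0}u>-\infty$ for some compact $K_0\subset\cU$. Then, for each compact $K\subset\cU$, there are $c,C>0$ such that $\int_Ke^{-cu}\le C$ for all $u\in\mathcal F$.
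\end{lemma}

\begin{proof}
See Appendix \ref{proof1}.
\end{proof}

\begin{definition}
Let $Z$ be nonresonant. A connected component $\cU$ of $\cL(Z)$ is \emph{anchored} if there are a compact set $K_0\subset\cU$ and a constant $C$ such that $\max_{K_0}\log|\Delta_{\N}|\ge-C\varepsilon_{\N}$ for all large $n$.
\end{definition}

\begin{pro}\label{pro:anchored}
Almost every polynomial in an anchored component is tame.
\end{pro}

\begin{proof}
By Proposition \ref{pro:holomorphic}, Lemma \ref{lem:psh} applies to the functions $\varepsilon_{\N}^{-1}\log|\Delta_{\N}|$. Therefore, for a compact subset $K$ of the component,
\begin{align*}
\operatorname{vol}\big\{g\in K:\log|\Delta_{\N}(g)|<-Mn^{-1/2}\big\}\le C\exp\Big(-\frac{c\sqrt n}{\log n}\Big).
\end{align*}
At most $2\exp(n^{1/3})$ elements of $\cR$ have a given value of $n$. The right-hand side is therefore summable over $\cR$, and the Borel--Cantelli lemma gives the lower bound for almost every $g\in K$. The upper bound holds because $C_K\varepsilon_{\N}\le Mn^{-1/2}$ for large $n$.
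\end{proof}

We now let the zeros vary.

\begin{pro}\label{pro:fubini}
Let $\cO\subset\cP$ be an open set of polynomials with exactly $j$ zeros, all simple. Suppose that, for each $g\in\cO$,
\begin{enumerate}
\item evaluation at the zeros of $g$ maps $\cP$ onto $\C^j$;
\item if the zero set $Z$ of $g$ is nonresonant, then the component of $\cL(Z)$ containing $g$ is anchored.
\end{enumerate}
Then almost every $g\in\cO$ is tame.
\end{pro}

\begin{proof}
Locally the zeros $p_1,\dots,p_j$ are smooth functions of $g$, and the derivative of $p_l$ in the direction $h$ is $-\mathrm{d}g(p_l)^{-1}h(p_l)$. By (1), the map $g\mapsto(p_1,\dots,p_j)\in\R^{2j}$ is a submersion. Its fibres are open subsets of leaves. Almost every fibre corresponds to a nonresonant set, and in such a fibre almost every polynomial is tame, by (2) and Proposition \ref{pro:anchored}. Fubini's theorem completes the proof.
\end{proof}

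\subsection{Anchors}

For at most one zero we use the familiar rescaling that deforms a diffeomorphism into its linear part \cite[\S6]{Milnor}. What matters here is that it preserves the stencil.

\begin{pro}\label{pro:one}
If $Z$ is nonresonant and has at most one point, then every component of $\cL(Z)$ is anchored.
\end{pro}

\begin{proof}
Let $g\in\cL(Z)$. If $Z=\emptyset$, put $g_t(q):=g(tq)$. If $Z=\{p\}$, put
\begin{align*}
g_t(q):=t^{-1}g\big(p+t(q-p)\big).
\end{align*}
In both cases $g_t$ is a polynomial in $t$ with values in $\cP$, and $g_1=g$. The polynomial $g_0$ is a nonzero constant in the first case and the linear part of $g$ at $p$ in the second. Since $Q$ is convex, $g_t\in\cL(Z)$ for $0\le t\le1$. As $g_0$ is affine, $\Delta_{\N}(g_0)=1$.
\end{proof}

With more zeros the anchors are the polynomials that are affine in one variable.

\begin{definition}
A finite subset of the interior of $Q$ is \emph{scattered} if its points have distinct abscissas and distinct ordinates.
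\end{definition}

\begin{pro}\label{pro:many}
Let $Z$ be a scattered nonresonant set with $j\ge1$ points, and let $m\ge j$. Suppose that $\cP$ contains all the polynomials $A(x)+yB(x)$ with $\deg A,\deg B\le m$. Then every component of $\cL(Z)$ that contains one of these polynomials is anchored.
\end{pro}

\begin{proof}
See Appendix \ref{proof2}.
\end{proof}

\section{The distribution of the eigenvalues}\label{sec:eigen}

\subsection{Values taken at most once}

\begin{theorem}\label{teo:simple}
For every stencil and almost every $g\in\cP$, we have $\mu_{\N}\to\nu_g$ in each open set whose points have at most one preimage under $g$. In particular, for almost every $g\in\cP$ that is injective on $Q$,
\begin{align*}
\frac1M\sum_{\lambda\in\operatorname{spec}T_{\N}(g)}F(\lambda)\longrightarrow
\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi F\big(g(\cos\theta_1,\cos\theta_2)\big)\dd\theta_1\dd\theta_2
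\end{align*}
for all continuous functions $F:\C\to\C$.
\end{theorem}

\begin{proof}
Let $\cO_0$ be the set of polynomials in $\cP$ with no zero, and $\cO_1$ the set of those with exactly one zero, which is simple. Both sets are open. Since $\cP$ contains the constants, Propositions \ref{pro:fubini} and \ref{pro:one} show that the set $E$ of elements of $\cO_0\cup\cO_1$ that are not tame is null. By Fubini's theorem, for almost every $g$ we have $g-\lambda\notin E$ for almost every $\lambda$.

Fix such a $g$. By Sard's theorem, and because $g(\partial Q)$ is null, the zeros of $g-\lambda$ are simple for almost every $\lambda$. Hence $g-\lambda$ is tame for almost every $\lambda$ with at most one preimage. Now apply Proposition \ref{pro:potential}.
\end{proof}

For every stencil the injective polynomials contain an open convex cone, namely that of the $g$ with
\begin{align*}
\Re\big[(v_1\,\partial_xg+v_2\,\partial_yg)(v_1-\ii v_2)\big]&>0\quad\text{on }Q, & 0\neq(v_1,v_2)&\in\R^2.
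\end{align*}
Injectivity follows by integrating along segments, and $x+\ii y$ belongs to the cone. The range of an injective $g$ is a closed topological disk, so these symbols are outside the scope of \cite{Tilli,DNS}.

\subsection{Values taken several times}

\begin{definition}
A number $\lambda$ is an \emph{ordinary value} of $g$ if the zeros of $g-\lambda$ are simple and form a scattered, possibly empty, set.
\end{definition}

The ordinary values form an open set. We write $\|g\|_1:=\max_Q(|g|+|\partial_xg|+|\partial_yg|)$.

\begin{theorem}\label{teo:multiple}
Let $g_*$ be a polynomial, and let $\Omega$ be a bounded open set whose closure consists of ordinary values of $g_*$. There are $\varepsilon>0$ and $D_*$ with the following property. If $\cP$ contains all polynomials of degree at most $D_*$, then $\mu_{\N}\to\nu_g$ in $\Omega$ for almost every $g\in\cP$ with $\|g-g_*\|_1<\varepsilon$.
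\end{theorem}

\begin{proof}
Fix an ordinary value $\lambda_*$ and put $G_*:=g_*-\lambda_*$. We shall find $\varepsilon$ and $D_*$ such that almost every element of
\begin{align*}
\cO:=\{G\in\cP:\|G-G_*\|_1<\varepsilon\}
\end{align*}
is tame. This is enough: one covers $\overline\Omega$ by finitely many of the disks $|\lambda-\lambda_*|<\varepsilon/2$, and then applies Fubini's theorem and Proposition \ref{pro:potential}. If $G_*$ has no zero, then $\cO\subset\cO_0$ for small $\varepsilon$, and this case was treated in the previous proof. So let $Z_*=\{(x_l,y_l)\}_{l=1}^j$, $j\ge1$, be its zero set.

\emph{A path to a polynomial affine in $y$.} Choose a real polynomial $\varphi$ with $\varphi(x_l)=y_l$ and $|\varphi|\le1$ on $[-1,1]$. It is obtained by approximating a piecewise linear interpolant and correcting with a Lagrange polynomial. For $0<t\le1$ put
\begin{align*}
G_t(x,y)&:=G_*\big(x,\varphi(x)+t(y-\varphi(x))\big),\\
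H_t(x,y)&:=G_*(x,\varphi(x))+t\,(y-\varphi(x))\,(\partial_yG_*)(x,\varphi(x)).
\end{align*}
The substitution defining $G_t$ maps $Q$ injectively into itself, fixes $Z_*$ and has invertible differential. Hence the zeros of $G_t$ are the points of $Z_*$, and they are simple. As $Z_*$ lies on the graph of $\varphi$, \eqref{eq:cone} gives $|G_*|\ge c\,|y-\varphi(x)|$ on $Q$. Consequently,
\begin{align*}
|G_t|&\ge c\,t\,|y-\varphi(x)|, & |G_t-H_t|&\le Ct^2|y-\varphi(x)|^2.
\end{align*}
Fix $t_0>0$ so small that $|G_{t_0}-H_{t_0}|\le\frac12|G_{t_0}|$ on $Q$. Then the whole segment from $G_{t_0}$ to $H_{t_0}$ satisfies \eqref{eq:cone} for $Z_*$. We have found a compact path $\Gamma$ from $G_*$ to $H_{t_0}$, made of polynomials whose zeros are the points of $Z_*$ and are simple. Let $m\ge j$ bound their degrees, and put $D_*:=m+1$.

\emph{Moving the zeros.} By the inverse function theorem there is $\rho>0$ such that every polynomial within distance $\rho$ of $\Gamma$, in the norm $\|\cdot\|_1$, has exactly $j$ zeros, all simple. Let $G\in\cO$ and let $Z$ be its zero set. As $\varepsilon\to0$ the set $Z$ tends to $Z_*$, uniformly in $G$ and in the stencil, so it is scattered for small $\varepsilon$.

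For $k\in\Gamma$, let $I_Zk$ be the polynomial in $x$, of degree less than $j$, that agrees with $k$ on $Z$. Since $k$ vanishes on $Z_*$, we have $\|I_Zk\|_1\to0$ as $\varepsilon\to0$, uniformly in $k$. Thus, for small $\varepsilon$, the path formed by the polynomials $k-I_Zk$ lies in $\cL(Z)$, and so does the segment from $G$ to $G_*-I_ZG_*$. The path ends at $H_{t_0}-I_ZH_{t_0}$, which is affine in $y$.

Proposition \ref{pro:many} now gives condition (2) of Proposition \ref{pro:fubini}. Condition (1) follows from Lagrange interpolation in $x$.
\end{proof}

\begin{cor}
There is a set of polynomials $g_*$, dense in $C(Q)$, for which the following holds. For each $\eta>0$ there are $\varepsilon>0$ and $D_*$ such that, if $\cP$ contains all polynomials of degree at most $D_*$, then for almost every $g\in\cP$ with $\|g-g_*\|_1<\varepsilon$ every limit point $\mu$ of $\mu_{\N}$ satisfies $|\mu(E)-\nu_g(E)|\le\eta$ for all Borel sets $E$.
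\end{cor}

\begin{proof}
Given a polynomial $h$, take $g_*=h+c_1x+c_2y$. If $g_*(x,y)=g_*(x,y')$ with $y\neq y'$, then
\begin{align*}
\frac{h(x,y)-h(x,y')}{y-y'}=-c_2.
\end{align*}
By Sard's theorem, for almost every $c_2\in\C$ the solutions form a one-dimensional manifold in $\R^3$, possibly empty. The corresponding values of $g_*$ then form a null set. The same argument applies with the variables exchanged. For almost every $(c_1,c_2)$, moreover, the Jacobian of $g_*$ is not identically zero, so that $\nu_{g_*}$ is absolutely continuous. For such $g_*$ the ordinary values have full $\nu_{g_*}$-measure.

Choose $\Omega$ as in Theorem \ref{teo:multiple} with $\nu_{g_*}(\Omega)>1-\eta$. Since $\Omega$ is open, $\nu_g(\Omega)>1-\eta$ for $g$ close to $g_*$. The probability measures $\mu$ and $\nu_g$ agree in $\Omega$, and the claim follows.
\end{proof}

\subsection{Symbols close to the five-point symbol}

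Near $x+\ii y$ the exceptional set of Theorem \ref{teo:simple} is empty. The reason is that the resolvent, whose norm grows with $n$, remains bounded when it is restricted to the frame. Let $\Pi$ be the coordinate projection onto the frame, and let
\begin{align*}
E_{\N}:=\big\{(\cos\theta_1,\cos\theta_2):\theta_i\in[0,\pi],\ \dist((N_i+1)\theta_i,\pi\Z)\ge1,\ i=1,2\big\}.
\end{align*}

\begin{lemma}\label{lem:frame}
For every stencil there are $\varepsilon_0,C_0>0$ with the following property. If $g\in\cP$ and $\|g-(x+\ii y)\|<\varepsilon_0$, then $|g(q)-g(p)|\ge|q-p|/2$ for $p,q\in Q$, and
\begin{align*}
\big\|\Pi\big(\tau_{\N}(g)-g(p)\big)^{-1}\Pi\big\|&\le C_0, & p&\in E_{\N}.
\end{align*}
\end{lemma}

\begin{proof}
See Appendix \ref{proof3}.
\end{proof}

\begin{theorem}\label{teo:five}
For every stencil there is $\varepsilon>0$ such that $\mu_{\N}\to\nu_g$ weakly for every $g\in\cP$ with $\|g-(x+\ii y)\|<\varepsilon$.
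\end{theorem}

\begin{proof}
Take $\varepsilon=\min(\varepsilon_0,1/(4C_0))$ and $H:=T_{\N}(g)-\tau_{\N}(g)$. By Proposition \ref{pro:compare} we have $H=\Pi H\Pi$, and $H$ does not change when $x+\ii y$ is subtracted from $g$. Hence $\|H\|\le2\varepsilon$. For $p\in E_{\N}$,
\begin{align*}
\Delta_{\N}(g-g(p))=\det\big(\I+\Pi(\tau_{\N}(g)-g(p))^{-1}\Pi H\big).
\end{align*}
The second term has norm at most $1/2$ and rank at most $4DM/n$. Therefore the function $w_{\N}(\lambda):=M^{-1}\log|\Delta_{\N}(g-\lambda)|$ satisfies $|w_{\N}\circ g|\le4D/n$ on $E_{\N}$.

Let $\mu_{\N}\to\mu$ along a subsequence and put $w:=U^\mu-U^{\nu_g}$. Since $g$ is bi-Lipschitz on $Q$, Proposition \ref{pro:potential} gives $w_{\N}\circ g\to w\circ g$ in $L^1(Q)$. The indicator functions of $E_{\N}$ converge weak-$*$ to the positive constant $(1-2/\pi)^2$. Hence $w=0$ almost everywhere in $g(Q)$.

The complement of the topological disk $g(Q)$ in the Riemann sphere is connected. There $w$ is subharmonic, $w(\infty)=0$, and $w\le0$ by \eqref{eq:upper}. By the maximum principle $w$ vanishes in this complement too, and so $\mu=\nu_g$.
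\end{proof}

\subsection{Absence of the skin effect}

The next result says that the states belonging to any spectral region are spread evenly over the rectangle. The proof uses the departure from normality of Henrici \cite{Henrici}.

\begin{cor}
Suppose that $\mu_{\N}\to\nu_g$ weakly, as happens in Theorem \ref{teo:five} and in the injective case of Theorem \ref{teo:simple}. Let $E$ be a Borel set with $\nu_g(\partial E)=0$. Let $P_{\N}$ be the orthogonal projection onto the sum of the generalized eigenspaces of $T_{\N}(g)$ with eigenvalues in $E$. Then
\begin{align*}
\frac1M\sum_\alpha\big|(P_{\N})_{\alpha\alpha}-\nu_g(E)\big|^2\longrightarrow0.
\end{align*}
\end{cor}

\begin{proof}
Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm divided by $\sqrt M$. By Proposition \ref{pro:compare}, $\|T_{\N}(h)-\tau_{\N}(h)\|_2\to0$ for every polynomial $h$. Take a Schur basis of $T_{\N}(g)$ in which the eigenvalues in $E$ come first. Write $T_{\N}(g)=A+R$, with $A$ diagonal and $R$ strictly upper triangular in that basis. Then $P_{\N}=1_E(A)$, and
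\begin{align*}
\|R\|_2^2=\|T_{\N}(g)\|_2^2-\int|\lambda|^2\dd\mu_{\N}\longrightarrow0,
\end{align*}
because both terms tend to $\int|\lambda|^2\dd\nu_g$. Thus $A$ and $\tau_{\N}(g)$ are uniformly bounded normal matrices with $\|A-\tau_{\N}(g)\|_2\to0$.

If $F$ is a polynomial in $\lambda$ and $\bar\lambda$, it follows that $\|F(A)-T_{\N}(F\circ g)\|_2\to0$. All diagonal entries of $T_{\N}(F\circ g)$ equal $\int F\dd\nu_g$. Finally,
\begin{align*}
\|P_{\N}-F(A)\|_2^2\longrightarrow\int|1_E-F|^2\dd\nu_g,
\end{align*}
and the right-hand side can be made arbitrarily small by the choice of $F$.
\end{proof}

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:psh}}\label{proof1}

We use \cite[Theorem 4.4.5]{Hormander}: there is a constant $C_k$ such that every plurisubharmonic function $\psi$ on the unit ball of $\C^k$, with $\psi(0)=0$ and $\psi<1$, satisfies $\int_{|z|<1/2}e^{-\psi}\le C_k$.

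Call a ball $B(z,r)$ \emph{small} if $B(z,7r)$ is relatively compact in $\cU$. Suppose that each $u$ in a subfamily satisfies $u(z_u)\ge-C$ at some point $z_u$ of a given small ball $B(z,r)$. Apply the quoted estimate on $B(z_u,6r)$ to $c\,(u-u(z_u))$, with $c>0$ small and independent of $u$. Since $B(z,2r)\subset B(z_u,3r)$, we get
\begin{align*}
\int_{B(z,2r)}e^{-cu}\le C'
\end{align*}
for the whole subfamily. In particular, the suprema of these functions over any fixed open set that meets $B(z,2r)$ are bounded below. The argument can therefore be repeated on every small ball that meets $B(z,2r)$. As $\cU$ is connected, every small ball is reached in finitely many steps.

Now cover $K_0$ by finitely many small balls, and split $\mathcal F$ into the corresponding subfamilies. Cover $K$ by finitely many small balls too, and take the least of the exponents $c$ obtained. \qed

\subsection{Proof of Proposition \ref{pro:many}}\label{proof2}

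Write $Z=\{p_l=(x_l,y_l)\}_{l=1}^j$. Let $V$ be the space of polynomials $A(x)+yB(x)$, with $\deg A,\deg B\le m$, that vanish on $Z$. Let $h_*\in V$ belong to the given component, and let $K_0$ be a closed ball of $V$, centred at $h_*$ and contained in $\cL(Z)$.

For $h=A+yB$ we have $T_{\N}(h)=T_{N_1}(A)\otimes\I+T_{N_1}(B)\otimes J_{N_2}$. Diagonalizing $J_{N_2}$ we get
\begin{align*}
\Delta_{\N}(h)=\prod_{b\in X_{N_2}}\Delta_{N_1}\big(h(\cdot,b)\big).
\end{align*}
We claim that, for all large $n$ and all $b\in X_{N_2}$,
\begin{align}\label{eq:mean}
\int_{K_0}\log\big|\Delta_{N_1}\big(h(\cdot,b)\big)\big|\dd h\ge-C\log n.
\end{align}
Since $N_2\le M/n$, summing \eqref{eq:mean} over $b$ shows that the component is anchored. By compactness, it is enough to prove \eqref{eq:mean} for $b$ in a neighbourhood of an arbitrary $b_0\in[-1,1]$.

The segment $\Sigma:=[-1,1]\times\{b_0\}$ contains at most one point of $Z$; if there is one, let it be $p_1$. Let $\cW$ be the set of $h\in V$ whose zeros on $\Sigma$ are exactly the points of $Z\cap\Sigma$, and are simple. It is open in $V$ and contains $K_0$.

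\emph{A path in $\cW$.} Write $h_*=A(x)+(y-b_0)B(x)$. If $p_1\in\Sigma$, put $A_t(x):=t^{-1}A(x_1+t(x-x_1))$ and let $\ell$ be the linear part of $h_*$ at $p_1$. Otherwise put $A_t(x):=A(tx)$ and $\ell:=A(0)$. In both cases $A_t$ is a polynomial in $t$. Let $B_t:=tB+R_t$, where $R_t$ is the polynomial of degree less than $j$ determined by
\begin{align*}
B_t(x_l)&=-\frac{A_t(x_l)}{y_l-b_0}\quad\text{if }p_l\notin\Sigma, &
B_t(x_1)&=B(x_1)\qu\text{if }p_1\in\Sigma.
\end{align*}
Then $h_t:=A_t+(y-b_0)B_t$ belongs to $V$, and $h_1=h_*$. For $0\le t\le1$ its zeros on $\Sigma$ are those of $h_*$, with the same differential. So $h_t\in\cW$.

For $b$ near $b_0$ put $k_b:=\ell+(y-b)C_b(x)$, where $C_b$ has degree less than $j$ and
\begin{align*}
C_b(x_l)&=-\frac{\ell(p_l)}{y_l-b}\quad\text{if }p_l\notin\Sigma, &
C_b(x_1)&=0\quad\text{if }p_1\in\Sigma.
\end{align*}
Then $k_b\in V$ depends continuously on $b$, and $k_{b_0}=h_0$ by uniqueness of interpolation. The restriction $k_b(\cdot,b)=\ell(\cdot,b)$ is affine.

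\emph{The estimate.} Choose a connected open set $\cW'$, relatively compact in $\cW$, that contains $K_0$ and the path $(h_t)$. By Taylor's formula at the point of $Z\cap\Sigma$, if any, and by compactness elsewhere, there are $c,\eta>0$ such that
\begin{align*}
|h(q)|&\ge c\dist(q,Z), & h&\in\cW', & q&=(x,y)\in Q, & |y-b_0|&\le\eta.
\end{align*}
Decrease $\eta$ so that $k_b$ stays in a compact subset of $\cW'$ for $|b-b_0|\le\eta$. For large $n$ and $b\in X_{N_2}$ with $|b-b_0|\le\eta$, consider
\begin{align*}
u_{\N,b}(h):=\frac1{\log n}\log\big|\Delta_{N_1}\big(h(\cdot,b)\big)\big|.
\end{align*}
By \eqref{eq:nonres} and Proposition \ref{pro:compare}(3), these functions are plurisubharmonic and uniformly bounded above on $\cW'$, and $u_{\N,b}(k_b)=0$. Lemma \ref{lem:psh}, together with the inequality $-cu\le e^{-cu}$, gives \eqref{eq:mean}. \qed

\subsection{Proof of Lemma \ref{lem:frame}}\label{proof3}

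Write $g=x+\ii y+r$. All norms on $\cP$ are equivalent, so for small $\varepsilon_0$ the first derivatives of $r$ are as small as we wish on the complex bidisk $|x|,|y|\le10$. This gives $|g(q)-g(p)|\ge|q-p|/2$ on $Q$. Below, $c$ and $C$ are positive constants that depend only on the stencil.

Let $p=(x_*,y_*)\in E_{\N}$, $\lambda:=g(p)$ and $G:=(\tau_{\N}(g)-\lambda)^{-1}$. The frame is covered by at most $4D$ horizontal and vertical lines of sites. It suffices to bound the block of $G$ between any two of them.

\emph{The grid.} Put $k:=N_1$, $\delta:=1/(k+1)$, $\theta_i:=\pi i\delta$ and $x_i:=\cos\theta_i$, for $0\le i\le k+1$. Write $x_*=\cos\theta_*$, so that $|\theta_*-\theta_i|\ge\delta$. For $\theta,\theta'\in[0,\pi]$, the product formula for a difference of cosines shows that $|\cos\theta-\cos\theta'|$ is comparable to $|\theta-\theta'|(\sin\theta'+|\theta-\theta'|)$. Hence
\begin{align}\label{eq:spacing}
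s_i:=|x_i-x_*|\ge c\,\delta(\sin\theta_i+\delta),
\end{align}
and $x_i-x_{i+1}$ is comparable to $\delta(\sin\theta_i+\delta)$. Therefore the disjoint intervals $(x_{i+1},x_i)$ with $s_i\le s$ lie within distance $Cs$ of $x_*$, and
\begin{align}\label{eq:carleson}
\sum_{1\le i\le k,\ s_i\le s}\delta\sin^2\theta_i&\le Cs, & s&>0.
\end{align}
The normalized eigenvectors of $J_k$ are $e_i(a)=\sqrt{2\delta}\sin(a\theta_i)$. They satisfy $|e_i(a)|\le C\sqrt\delta\sin\theta_i$ if $a\le D$ or $a>k-D$. The same facts hold in the second direction, where we write $y_l$, $t_l:=|y_l-y_*|$ and $e'_l$.

\emph{Perpendicular lines.} In the eigenvector bases, the block of $G$ between the lines $\alpha_1=a$ and $\alpha_2=b$ has the entries
\begin{align*}
\frac{e_i(a)e'_l(b)}{g(x_i,y_l)-\lambda},\qquad\text{of modulus at most}\qquad C\,\frac{|e_i(a)|\,|e'_l(b)|}{s_i+t_l}.
\end{align*}
Split it according to $2^{-u-1}<s_i\le2^{-u}$ and $2^{-v-1}<t_l\le2^{-v}$, with $u,v\in\Z$. By \eqref{eq:carleson}, the piece $(u,v)$ has Hilbert--Schmidt norm at most $C2^{-|u-v|/2}$. These bounds are summable in $u-v$, so the block is bounded.

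\emph{Parallel lines.} The block between the lines $\alpha_1=a$ and $\alpha_1=a'$, $a\le a'$, is diagonal in the basis $e'_l$. Its eigenvalues are the $(a,a')$ entries of the matrices $(g(J_k,y)-\lambda)^{-1}$, $y\in X_{N_2}$. By the contraction principle, the equation
\begin{align*}
\xi=x_*-\ii(y-y_*)-r(\xi,y)+r(p)
\end{align*}
has a solution with $|\xi|\le5$, and this solution satisfies $|\Re\xi-x_*|\le|\Im\xi|$. We have $g(x,y)-\lambda=(x-\xi)\omega(x)$, with $\omega$ close to $1$ for $|x|\le10$. Thus $1/(g(x,y)-\lambda)$ differs from $1/(\omega(\xi)(x-\xi))$ by a function bounded by $C$ on $[-1,1]$. It remains to bound
\begin{align*}
\big((J_k-\xi)^{-1}\big)_{aa'}&=-2\,\frac{U_{a-1}(\xi)\,U_{k-a'}(\xi)}{U_k(\xi)}, &
U_m(\cos\vartheta)&:=\frac{\sin(m+1)\vartheta}{\sin\vartheta}.
\end{align*}

Write $\xi=\cos\vartheta$. The inequality $|\Re\xi-x_*|\le|\Im\xi|$ implies $s_i\le2|\xi-x_i|$ for $0\le i\le k+1$. If $|\vartheta-\theta_i|\le\kappa\delta$ with $\kappa\le1$, then $|\xi-x_i|\le C\kappa\delta(\sin\theta_i+\delta)$, which contradicts \eqref{eq:spacing} for small $\kappa$. As the cosine is even and periodic, we conclude that $\dist((k+1)\vartheta,\pi\Z)\ge c$. Hence
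\begin{align*}
|\sin(k+1)\vartheta|\ge c\,e^{(k+1)|\Im\vartheta|},
\end{align*}
and $|U_m(\xi)/U_k(\xi)|\le C$ for $0\le m\le k$. Both lines belong to the frame, so one of the indices $a-1$ and $k-a'$ is less than $D$, and the corresponding factor is bounded. This proves the bound. Two lines in the other direction are treated in the same way. \qed

\end{document}
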